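\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Exam}[Lem]{Example}
\newtheorem*{notation}{Notation}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Jlog}{\mathcal J_{\mathrm{log}}}
\newcommand{\lb}{\overline{\lambda}}

\begin{document}

\title[The Jacobian ideal of a quasi-ordinary hypersurface]{The Jacobian ideal of a quasi-ordinary hypersurface by implicit differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasi-ordinary singularities, Jacobian ideal, logarithmic Jacobian ideal, Frobenius vector, Nash modification}
\subjclass[2020]{Primary 32S25; Secondary 14M25}

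\begin{abstract}
An irreducible quasi-ordinary hypersurface germ has a toric normalization. Gonz\'alez P\'erez proved that, on the normalization, its Jacobian ideal contains its logarithmic Jacobian ideal multiplied by the monomial of the Frobenius vector. He obtained equality for surfaces and left the higher dimensional case open. We give a short proof of the equality in all dimensions. It uses the chain rule and a count of the conjugates of a quasi-ordinary branch.
\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface germ $(S,0)\subset(\C^{d+1},0)$ is called \emph{quasi-ordinary} when, in suitable coordinates, it is the zero set of a Weierstrass polynomial $f\in\C\{X_1,\dots,X_d\}[Y]$ whose discriminant is a monomial up to a unit. The roots of $f$ are then fractional power series (see \cite{Abh}). We assume throughout that $f$ is irreducible. Like the Puiseux series of a plane branch, a root $\zeta$ has characteristic exponents, which were studied by Joseph Lipman and Yih-Nan Gau (see \cite{Lip,Gau}). They determine the normalization $Z$ of $S$, which is toric, and a semigroup $\Gamma$, whose Frobenius vector $\gamma_0$ was computed by Abdallah Assi (see \cite{GPres,GPsem,Assi}).

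Two ideals of $\cO_Z$ are attached to $S$. One is the extension of the Jacobian ideal $\Jac(S)$. The other is the logarithmic Jacobian ideal $\Jlog(S)$, which compares the $d$-forms of $S$ with the invariant volume form of the torus of $Z$. The latter was studied by Monique Lejeune-Jalabert and Ana Reguera for normal toric singularities, and by Helena Cobo and Pedro Gonz\'alez P\'erez for quasi-ordinary ones (see \cite{LR,CGP}).

The main theorem of Gonz\'alez P\'erez in \cite{GP25} is the inclusion
\[
X^{\gamma_0}\,\Jlog(S)\subseteq\Jac(S)\,\cO_Z .
\]
He also proves equality for $d=2$, and states the case $d>2$ as an open question (see \cite[Th.~4.13, Cor.~4.15, Rem.~4.16]{GP25}). His method is to re-embed $S$ as a fiber of a deformation of the toric variety $Z^\Gamma$, to expand the minors of a deformed matrix of relations of $\Gamma$, and to compare the resulting monomials case by case.

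We prove in Theorem \ref{main} that, for every $d\geq1$,
\begin{equation}\label{eq:main}
\Jac(S)\,\cO_Z=X^{\gamma_0}\,\Jlog(S).
\end{equation}
The proof works with the equation $f$ itself and has two steps. Differentiating $f(X,\zeta)=0$ shows that the natural generators of $\Jac(S)\cO_Z$ are those of $\Jlog(S)$ multiplied by $\pm f_Y(X,\zeta)/(X_1\cdots X_d)$. Writing $f_Y(X,\zeta)$ as a product of differences of roots shows that this factor is $X^{\gamma_0}$ times a unit. The only results quoted are those needed to state \eqref{eq:main}: the existence of $\zeta$ and of its characteristic exponents, and the description of $Z$.

Both steps rest on classical ideas. The first is the identity which makes the Poincar\'e residue $dX_1\wedge\dots\wedge dX_d/f_Y$ well defined. It also underlies Ragni Piene's formula relating the Jacobian, conductor and ramification ideals of a complete intersection (see \cite{Piene}, and also \cite[Appendix]{EM}). The second is the usual count of conjugates of a Puiseux series (compare \cite{Zar} for curves and \cite[\S2]{AssiIrr} for quasi-ordinary polynomials). Our contribution is to observe that together they give \eqref{eq:main}. We claim no priority for the statement. A formula of this kind is announced in the abstract of an unpublished 2008 version \cite{GP08} of \cite{GP25}, whose full text we have not seen, and its consequence for the Nash modification is quoted without proof in the introduction of \cite{CGP}.

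All our arguments remain valid for formal power series over an algebraically closed field of characteristic zero.

Section \ref{sec:qo} recalls the characteristic exponents and computes $f_Y(X,\zeta)$. Section \ref{sec:log} writes $\Jlog(S)$ in coordinates. The proof of \eqref{eq:main} is completed in Section \ref{sec:proof}. The rest consists of complements: in Section \ref{sec:def} we extend the formula to every fiber of the deformations of \cite{GP25}, and in Section \ref{sec:app} we give monomial generators and describe the normalized Nash modification.

\begin{notation}
We denote by $e_1,\dots,e_d$ the canonical basis of $\Z^d$ and put $e=e_1+\dots+e_d$, so that $X^e=X_1\cdots X_d$. The relation $\alpha\preceq\beta$ means that $\alpha_i\leq\beta_i$ for all $i$, and $\alpha\prec\beta$ means that in addition $\alpha\neq\beta$. We write $h\sim h'$ when $h$ is the product of $h'$ by a unit of $\cO_Z$.
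\end{notation}

\section{Quasi-ordinary branches}\label{sec:qo}

\subsection{Characteristic exponents and normalization}

Put $A=\C\{X_1,\dots,X_d\}$ and $n=\deg_Yf$. By the Jung--Abhyankar theorem \cite{Abh}, $f$ has a root
\[
\zeta=\sum c_\alpha X^\alpha\in\C\{X_1^{1/n},\dots,X_d^{1/n}\},
\]
and $\cO_S=A[Y]/(f)$ is identified with $A[\zeta]$. The following lemma of Lipman defines the \emph{characteristic exponents} $\lambda_j$.

\begin{Lem}[see {\cite[Prop.~1.3]{Gau}}]\label{support}
The support of $\zeta$ contains vectors $\lambda_1\prec\dots\prec\lambda_g$ for which the lattices $M_0=\Z^d$ and $M_j=M_{j-1}+\Z\lambda_j$ satisfy:
\begin{enumerate}
\item[(a)] $n_j:=[M_j:M_{j-1}]>1$, and the support of $\zeta$ lies in $M:=M_g$;
\item[(b)] if $c_\alpha\neq0$ and $\alpha\notin M_{j-1}$, then $\lambda_j\preceq\alpha$.
\end{enumerate}
\end{Lem}

The integral closure of $\cO_S$ is the ring $\cO_Z$ of convergent series with exponents in $M\cap\R^d_{\geq0}$ (see \cite[Prop.~14]{GPres}). Note that if $\lambda$ is an exponent of $h\in\cO_Z$ and all the exponents of $h$ are $\succeq\lambda$, then $h\sim X^\lambda$.

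The semigroup $\Gamma$ is generated by $e_1,\dots,e_d$ and the vectors $\lb_1,\dots,\lb_g$ given by
\begin{equation}\label{eq:rec}
\lb_1=\lambda_1,\qquad \lb_{j+1}=n_j\lb_j+\lambda_{j+1}-\lambda_j .
\end{equation}
Its Frobenius vector (see \cite{Assi}) is
\begin{equation}\label{eq:frob}
\gamma_0=\sum_{j=1}^g(n_j-1)\lb_j-e .
\end{equation}
For our purposes \eqref{eq:frob} can be taken as the definition of $\gamma_0$.

\subsection{The derivative $f_Y$ along a branch}

\begin{Lem}\label{fY}
We have $f_Y(X,\zeta)\sim X^{\gamma_0+e}$.
\end{Lem}

\begin{proof}
The group $G=\mathrm{Hom}(M/M_0,\C^*)$ acts on $\cO_Z$ by $\chi\cdot X^\alpha=\chi(\alpha)X^\alpha$, with ring of invariants $A$. For $\chi\neq1$, let $j$ be the least index with $\chi(\lambda_j)\neq1$. Then $\chi$ is trivial on $M_{j-1}$, so Lemma \ref{support}(b) gives
\[
\zeta-\chi\cdot\zeta=\sum_{\alpha\notin M_{j-1}}(1-\chi(\alpha))\,c_\alpha X^\alpha\sim X^{\lambda_j}.
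\]
In particular the series $\chi\cdot\zeta$, for $\chi\in G$, are distinct roots of $f$. The polynomial $\prod_{\chi\in G}(Y-\chi\cdot\zeta)$ therefore divides $f$. It lies in $A[Y]$, so it equals $f$ by irreducibility. The number of characters with a given index $j$ is
\[
[M:M_{j-1}]-[M:M_j]=(n_j-1)\,n_{j+1}\cdots n_g .
\]
Hence
\[
f_Y(X,\zeta)=\prod_{\chi\neq1}(\zeta-\chi\cdot\zeta)\sim X^\delta,
\qquad \delta:=\sum_{j=1}^g(n_j-1)\,n_{j+1}\cdots n_g\,\lambda_j .
\]

To identify $\delta$, put $\delta_0=0$ and $\delta_j=n_j\lb_j-\lambda_j$. By \eqref{eq:rec} we have $\lb_j=\delta_{j-1}+\lambda_j$, so that
\[
\delta_j=n_j\delta_{j-1}+(n_j-1)\lambda_j
\qquad\text{and}\qquad
\delta_j=\delta_{j-1}+(n_j-1)\lb_j .
\]
The first recursion gives $\delta_g=\delta$ and the second gives $\delta_g=\gamma_0+e$.
\end{proof}

\section{The logarithmic Jacobian ideal}\label{sec:log}

Let $V$ be an irreducible germ with normalization $Z$. The $\cO_Z$-module of $d$-forms with logarithmic poles along the complement of the torus is free, with generator
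\[
\omega=\frac{dX_1}{X_1}\wedge\dots\wedge\frac{dX_d}{X_d}.
\]
The \emph{logarithmic Jacobian ideal} $\Jlog(V)\subset\cO_Z$ is generated by the coefficients, with respect to $\omega$, of the pull-backs of the forms in $\Omega_V^d$. This is \cite[Def.~3.1]{GP25}. The generator used there comes from a basis of $M$, and differs from $\omega$ by a nonzero constant.

The derivation $\theta_i=X_i\,\partial/\partial X_i$ sends $X^\alpha$ to $\alpha_iX^\alpha$, so it preserves $\cO_Z$. Since $dh=\sum_i(\theta_ih)\,dX_i/X_i$, we have
\begin{equation}\label{eq:det}
dh_1\wedge\dots\wedge dh_d=\det(\theta_ih_k)\,\omega .
\end{equation}
The module $\Omega^d_S$ is generated by the products of $d$ of the forms $dX_1,\dots,dX_d,d\zeta$. Thus
\begin{equation}\label{eq:Jlog}
\Jlog(S)=\bigl(X^e,\ X^{e-e_1}\theta_1\zeta,\ \dots,\ X^{e-e_d}\theta_d\zeta\bigr).
\end{equation}

\section{Computation of the Jacobian ideal}

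The Jacobian ideal of a $d$-dimensional germ $V\subset\C^{d+r}$ is generated in $\cO_V$ by the minors of order $r$ of the Jacobian matrix of its equations. It is the $d$th Fitting ideal of $\Omega^1_V$, hence independent of the embedding. In particular $\Jac(S)=(f_Y,f_{X_1},\dots,f_{X_d})\,\cO_S$.

\subsection{The hypersurface}\label{sec:proof}

\begin{The}\label{main}
Let $(S,0)$ be an irreducible germ of quasi-ordinary hypersurface of any dimension $d\geq1$. Then
\[
\Jac(S)\,\cO_Z=X^{\gamma_0}\,\Jlog(S).
\]
\end{The}

\begin{proof}
Apply $\theta_i$ to the identity $f(X,\zeta)=0$ and multiply by $X^{e-e_i}$. This gives
\[
X^e f_{X_i}(X,\zeta)=-f_Y(X,\zeta)\,X^{e-e_i}\theta_i\zeta,\qquad i=1,\dots,d.
\]
Therefore
\[
X^e\,\Jac(S)\,\cO_Z=f_Y(X,\zeta)\,\bigl(X^e,\ X^{e-e_1}\theta_1\zeta,\ \dots,\ X^{e-e_d}\theta_d\zeta\bigr).
\]
By Lemma \ref{fY} and \eqref{eq:Jlog}, the right side is $X^{\gamma_0+e}\Jlog(S)$. Since $\cO_Z$ is a domain, we may cancel $X^e$.
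\end{proof}

\subsection{The fibers of overweight deformations}\label{sec:def}

Theorem 4.13 and Corollary 4.15 of \cite{GP25} are phrased for the fibers $S_p$ of a deformation, with $p$ in the torus of $Z^\Gamma$. These fibers are re-embedded irreducible quasi-ordinary hypersurfaces with the characteristic exponents of $S$ (see \cite{GPres} and \cite[\S4.1]{GP25}), so both statements are contained in Theorem \ref{main}. One can also apply the chain rule directly to the equations of a fiber. This avoids that identification, and it covers the fibers over points outside the torus as well.

In this subsection all series, including those of $A$ and $\cO_Z$, are formal. Give the variables $U_1,\dots,U_{d+g}$ the weights $e_1,\dots,e_d,\lb_1,\dots,\lb_g$. Consider the map $\C[U]\to\C[\Gamma]$ sending a monomial of weight $\gamma$ to $X^\gamma$. By \cite[Prop.~38]{GPres}, its kernel is generated by binomials
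\[
h_j=U^{\ell^{(j)}}-U_{d+j}^{n_j},\qquad j=1,\dots,g,
\]
where $U^{\ell^{(j)}}$ is a monomial in $U_1,\dots,U_{d+j-1}$ of weight $n_j\lb_j$. By definition, every fiber $S_p$ has equations of the following form.

\begin{Pro}\label{fibers}
Let $V$ be the germ defined by series $H_1,\dots,H_g\in\C[[U]]$ such that each monomial of $H_j-h_j$ has weight $\succ n_j\lb_j$. Then $V$ is reduced and irreducible, it has a normalization $Z\to V$ with $U_i\mapsto X_i$ for $i\leq d$, and
\[
\Jac(V)\,\cO_Z=X^{\gamma_0}\,\Jlog(V).
\]
\end{Pro}

\begin{proof}
\emph{Parametrization.} Put $u_i=X_i$ for $i\leq d$ and $u_{d+j}=X^{\lb_j}(1+w_j)$, with unknowns $w_1,\dots,w_g$. The series $F_j=X^{-n_j\lb_j}H_j(u)$ lie in $\cO_Z[[w]]$. Modulo the maximal ideal $\mathfrak m$ of $\cO_Z$ they reduce to $h_j(1,\dots,1,1+w_1,\dots,1+w_g)$. These polynomials vanish at $w=0$, where their Jacobian matrix is triangular with diagonal $-n_1,\dots,-n_g$. By Hensel's lemma the system $F=0$ has a solution with all $w_j\in\mathfrak m$, at which $\det(\partial F_j/\partial w_k)$ is a unit. Fix this solution, and let $Q$ be the square matrix with entries $Q_{jk}=(\partial H_j/\partial U_{d+k})(u)$. Since $\partial F_j/\partial w_k=X^{\lb_k-n_j\lb_j}Q_{jk}$, we obtain
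\begin{equation}\label{eq:Q}
\det Q\sim X^{\gamma_0+e}.
\end{equation}

\emph{Normalization.} Define the degree of a monomial as the sum of the coordinates of its weight. If $0\neq K\in\C[[U]]$ vanishes at $u$, then its form of lowest degree maps to zero in $\C[\Gamma]$. That form is thus $\sum a_jh_j$, with the $a_j$ homogeneous of the appropriate degrees. The series $K-\sum a_jH_j$ vanishes at $u$ and has higher order than $K$. Iterating gives $K\in(H_1,\dots,H_g)$. So $U\mapsto u$ yields finite extensions $A\subset\cO_V\subset\cO_Z$. A character in $G$ which fixes all the $u_{d+j}$ is trivial on the $\lb_j$, and these generate $M/M_0$ by \eqref{eq:rec}. By Galois theory, $\cO_V$ has the same field of fractions as the normal ring $\cO_Z$.

\emph{Chain rule.} Consider the $g\times d$ matrix $W=(\partial u_{d+j}/\partial X_i)$ over this field. Let $\mathcal W$ be the $\cO_Z$-module generated by $1$ and the minors of $W$ of all orders. Differentiating $H(u)=0$ shows that the Jacobian matrix of $H$ at $u$ is $Q\cdot(-W\mid I_g)$. Hence $\Jac(V)\cO_Z=(\det Q)\,\mathcal W$. By \eqref{eq:det}, $\Jlog(V)$ is generated by $X^e$ times the maximal minors of $(I_d\mid W^{T})$, so $\Jlog(V)=X^e\,\mathcal W$. We conclude by \eqref{eq:Q}.
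\end{proof}

\section{An application to the Nash modification}\label{sec:app}

Combined with the description of $\Jlog(S)$ due to Cobo and Gonz\'alez P\'erez, Theorem \ref{main} gives monomial generators of $\Jac(S)\cO_Z$. For completeness we include their argument, in the form used in \cite[Th.~3.3]{GP25} (see \cite[\S9]{CGP}). Let $m_i$ be the least $j$ such that the $i$th coordinate of $\lambda_j$ is nonzero, with $m_i=g+1$ if there is none.

\begin{Cor}\label{generators}
The ideal $\Jlog(S)$ is generated by the monomials $X^\xi$, and $\Jac(S)\cO_Z$ by the monomials $X^{\gamma_0+\xi}$, where $\xi$ runs through
\[
\Xi=\{e\}\cup\{e-e_i+\lambda_{m_i}\mid 1\leq i\leq d,\ m_i\leq g\}.
\]
\end{Cor}

\begin{proof}
In $\theta_i\zeta=\sum\alpha_ic_\alpha X^\alpha$, a term with $\alpha\in M_{m_i-1}$ has $\alpha_i\in\Z_{\geq0}$, so it is zero or divisible by $X_i$. If $m_i=g+1$ there are no other terms. Otherwise, by Lemma \ref{support}(b), the other terms add up to $X^{\lambda_{m_i}}$ times a unit. Now use \eqref{eq:Jlog} and Theorem \ref{main}.
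\end{proof}

The next statement is \cite[Cor.~4.17]{GP25} when $d=2$. With Theorem \ref{main} in hand, the same deduction works for all $d$.

\begin{Cor}
In any dimension, the normalized Nash modification of $S$ is obtained by normalizing $S$ and then taking the normalized blow up of the ideal $(X^\xi\mid\xi\in\Xi)$ of $\cO_Z$.
\end{Cor}

\begin{proof}
The Nash modification of a hypersurface is the blow up of its Jacobian ideal (see \cite{Nobile}). Its normalization is the normalized blow up of $\Jac(S)\cO_Z$ on $Z$ (see \cite[Prop.~3.2 and 3.3]{LT}). Multiplying this ideal by $X^{-\gamma_0}$ does not change its blow up, so Corollary \ref{generators} applies.
\end{proof}

\begin{Exam}
We check the formula on a threefold. Put $s=(X_1X_2)^{1/2}$ and $t=X_3^{1/2}$. The branch $\zeta=s+st$ is a root of
\[
f=(Y^2-X_1X_2-X_1X_2X_3)^2-4X_1^2X_2^2X_3 .
\]
Here $\lambda_1=(\frac12,\frac12,0)$, $\lambda_2=(\frac12,\frac12,\frac12)$ and $n_1=n_2=2$. We get $X^{\gamma_0}=s/t$ and
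\[
\Jlog(S)=(s^2t^2,\ X_2st^2,\ X_1st^2,\ s^3t).
\]
The values of $f_Y,f_{X_1},f_{X_2},f_{X_3}$ at $Y=\zeta$ are
\[
8s^3t(1+t),\quad -4X_2s^2t(1+t)^2,\quad -4X_1s^2t(1+t)^2,\quad -4s^4(1+t).
\]
Up to units, these are the four generators above multiplied by $s/t$.
\end{Exam}

\end{document}
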